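# A Short Proof of the 7/4 Parameterized Approximation for Rectangle Stabbing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chu et al. (ESA 2026) proved that Rectangle Stabbing has a 7/4-approximation algorithm running in time $k^{O(k)}n^{O(1)}$. We give a much shorter proof. We cut the candidate lines into $O(k^2)$ blocks and guess how many solution lines lie in each block. We then round the standard linear program as in the classical 2-approximation, except that we avoid ties at the threshold 1/2. The ratio 7/4 follows because every block has integer weight.

## 1. Introduction

In Rectangle Stabbing we are given a finite set $\mathcal R$ of axis-parallel rectangles, possibly degenerate, and a finite set $\mathcal L$ of axis-parallel lines. A line *stabs* a rectangle if it intersects it. A *solution* is a subset of $\mathcal L$ that stabs every rectangle, and we seek a smallest one. Let $n=|\mathcal R|+|\mathcal L|$.

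### Previous results

The problem is NP-hard (Hassin and Megiddo [8]). Gaur, Ibaraki and Krishnamurti [6] gave a polynomial-time 2-approximation by rounding a linear program. Elbassioni, Gajjala and Ray [5] recently gave a matching $2-\varepsilon$ hardness bound by a reduction from Unique Games. Parameterized by the solution size $k$, the problem is W[1]-hard [4, 7].

The best known parameterized approximation is due to Chu, Ajaykrishnan E S, Lokshtanov, Mundhra, Schibler, Xu and Xue [3].

**Theorem 1** ([3]). *There is a deterministic algorithm that, given $\mathcal R$, $\mathcal L$ and $k$, runs in time $k^{O(k)}n^{O(1)}$ and either outputs a solution with at most $7k/4$ lines, or correctly reports that no solution has at most $k$ lines.*

Running it for $k=0,1,2,\dots$ on a feasible instance gives a 7/4-approximation whose parameter is the optimum. Chu et al. also show that ratio $5/4-\varepsilon$ is impossible in FPT time unless FPT = W[1]. We do not revisit that lower bound.

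### What is new

We give a new and simpler proof of Theorem 1. To our knowledge, the only previous proof is the one in [3]. It has five stages, listed here with the lemma numbers of the arXiv version:

1. a greedy sweep (Lemma 3.1);
2. guessing vertical strips and separators, using a classification into light and heavy strips (Lemma 3.2);
3. an iterative removal of redundant rectangles, justified by induction (Lemma 3.3);
4. a second round of guessing, for horizontal strips and separators, with a charging argument (Lemma 3.4);
5. a reduction to 2-SAT (Lemmas 3.5 and 3.6).

We keep the sweep, and prove what we need about it. Stages 2–5 are replaced by one guess of a vector of counts, a convexity argument, and two short counting arguments. Our only outside tool is that linear programs can be solved in polynomial time [9]. Changing one threshold in the proof also gives a better guarantee than [3] when the optimum is unbalanced between the two directions (Section 3).

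### Borrowed ideas

The sweep and the target bound (6) come from [3]. Our count of vertical lines is a packing counterpart of their selection of alternate strips. Assigning each rectangle to a direction that carries half of its fractional coverage is the method of [6]. Moving a fractional solution off the value 1/2 is an idea from promise constraint satisfaction; see Austrin, Guruswami and Håstad [1] and Brakensiek and Guruswami [2].

## 2. Proof of Theorem 1

Write $\mathcal L=H\cup V$, with the horizontal lines $H$ ordered from bottom to top and the vertical lines $V$ from left to right. An *interval* is a possibly empty set of consecutive lines of $H$ or of $V$. The lines stabbing a rectangle $R$ form two intervals, $H_R\subseteq H$ and $V_R\subseteq V$. We use the textbook greedy algorithm for intervals.

**Greedy fact.** *Given a family of nonempty intervals of $H$ (or of $V$), one can find in polynomial time pairwise disjoint members whose last lines together meet every member.*

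Indeed, pick a member that ends first, discard all members containing its last line, and repeat. The survivors lie entirely after that line, so the picked members are disjoint. Disjointness also shows that no smaller set of lines meets every member. Hence, in polynomial time, we can stab a given set of rectangles with at most $k$ lines of $V$ or decide that this is impossible.

Our algorithm generates a list of candidate sets. It outputs one that is a solution of size at most $7k/4$, and reports "no" if there is none. So it suffices to show that the list contains such a set whenever a solution $S$ with $|S|\le k$ exists. Fix such an $S$, and put
$$h=|S\cap H|,\qquad v=|S\cap V|.$$
We run the algorithm twice, the second time with the axes exchanged, so we may assume $h\le v$.

### Step 1: Cut the lines into blocks

Call an interval $J\subseteq H$ *forced* if the rectangles $R$ with $H_R\subseteq J$ cannot all be stabbed by at most $k$ lines of $V$. Every forced interval meets $S$, since otherwise $S\cap V$ would stab these rectangles. In particular, the empty interval is not forced. (If it is, no $S$ exists and we stop.)

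Scan $H$ upwards, adding lines one at a time to a current *block*. As soon as the block becomes forced, put its last line into a set $U$ and start a new, empty block. This partitions $H$ into $|U|+1$ blocks, the last possibly empty, and

$$\text{each block contains at most one line of }U\text{, and if it contains one, it meets }S.\tag{1}$$

Thus $|U|\le k$. (Again, we stop otherwise.)

For each block $B$, the interval $B\setminus U$ is not forced. So we can find at most $k$ lines of $V$ that stab all $R$ with $H_R\subseteq B\setminus U$. Let $A$ be the union of these sets of lines, so that $|A|\le k(k+1)$.

Call a rectangle *remaining* if $U$ does not stab it. An interval of $H$ that avoids $U$ lies within one block. Therefore,

$$\text{for every remaining }R,\ \ H_R\text{ lies within one block and }V_R\text{ contains a line of }A.\tag{2}$$

Finally, partition $V$ into $|A|+1$ blocks, the last possibly empty, by cutting immediately after each line of $A$.

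### Step 2: Guess the block counts

In total there are at most $b=(k+1)^2+1$ blocks. Try all ways of giving each block $B$ an integer $m_B\ge 0$, subject to $\sum_B m_B\le k$. There are at most $(b+1)^k=k^{O(k)}$ such guesses. Each is processed in polynomial time by the steps below, and is discarded if a step fails. This gives the claimed running time.

From now on, consider the correct guess $m_B=|S\cap B|$. Introduce a *weight* $z_\ell\ge0$ for each line $\ell$, write $z(I)=\sum_{\ell\in I}z_\ell$, and consider the system

$$z(H_R)+z(V_R)\ge 1\ \text{ for every rectangle }R,\qquad z(B)=m_B\ \text{ for every block }B.\tag{3}$$

The indicator vector $\chi$ of $S$ satisfies (3).

### Step 3: Avoid ties

**Lemma 2.** *In polynomial time one can find $z\ge 0$ satisfying (3), and for every remaining $R$ an interval $I_R\in\{H_R,V_R\}$, such that $z(I_R)>1/2$.*

*Proof.* Start with the system (3) and take the remaining rectangles one by one. For each $R$, add to the system one of the inequalities $z(H_R)>1/2$ and $z(V_R)>1/2$, choosing one that keeps it feasible. Feasibility is tested by a linear program: replace each "$>1/2$" by "$\ge 1/2+\delta$", maximize $\delta$, and check that the optimum is positive.

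We show that one of the two choices always works. Let $z$ satisfy the current system. If $z$ satisfies neither new inequality, then $z(H_R)=z(V_R)=1/2$ by (3). Put
$$z'=(1-\varepsilon)z+\varepsilon\chi$$
for a small $\varepsilon>0$. Then $z'\ge 0$ satisfies (3) by convexity, and it satisfies the strict inequalities added earlier by continuity. Since $S$ stabs $R$, some $I\in\{H_R,V_R\}$ has $\chi(I)\ge1$. For this $I$ we get $z'(I)\ge(1-\varepsilon)/2+\varepsilon>1/2$. ∎

### Step 4: Stab greedily and count

Apply the greedy fact to the intervals $I_R$, separately in $H$ and in $V$. We obtain a family $\mathcal F_H$ of disjoint intervals of $H$ and a family $\mathcal F_V$ of disjoint intervals of $V$. All these intervals have weight greater than $1/2$, and their last lines stab all remaining rectangles. These lines together with $U$ form a solution, which is our candidate. It has at most $|U|+|\mathcal F_H|+|\mathcal F_V|$ lines.

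**Horizontal lines.** By (2), each member of $\mathcal F_H$ lies within one block. Consider a block $B\subseteq H$.

- If $m_B=0$, then $B$ contains no member of $\mathcal F_H$, and by (1) no line of $U$.
- If $m_B\ge1$, then $B$ contains at most $2m_B-1$ members of $\mathcal F_H$, because they are disjoint and each weighs more than $1/2$. It also contains at most one line of $U$.

In both cases $B$ accounts for at most $2m_B$ lines. Summing over the blocks gives

$$|U|+|\mathcal F_H|\le 2h.\tag{4}$$

**Vertical lines.** List $\mathcal F_V$ from left to right as $I_1,\dots,I_N$. By (2), each of these intervals contains a line of $A$. Choose one such line in each of $I_3,I_6,I_9,\dots$, and cut $V$ immediately after the chosen lines. Every resulting piece is a union of blocks, so its weight is an integer.

Each of the other $N-\lfloor N/3\rfloor$ intervals lies within one piece, and each piece contains at most two of them. A piece containing one of them weighs more than $1/2$, hence at least $1$. A piece containing two weighs more than $1$, hence at least $2$. So $v=z(V)\ge N-\lfloor N/3\rfloor\ge 2N/3$, that is,

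$$|\mathcal F_V|\le \tfrac32 v.\tag{5}$$

By (4), (5) and $h\le v$, the candidate has at most

$$2h+\tfrac32v\ \le\ \tfrac74(h+v)\ \le\ \tfrac74k\tag{6}$$

lines. This proves Theorem 1. ∎

## 3. A by-product: other thresholds

The analysis in [3] gives the bound $2h+\frac32v$. Our proof shows that this is the case $t=2$ of a family of bounds.

**Theorem 3.** *Fix an integer $t\ge2$. If some solution has $h$ horizontal and $v$ vertical lines, where $h+v\le k$, then a solution with at most $th+(1+1/t)v$ lines can be found in time $k^{O(k)}n^{O(1)}$.*

*Proof.* The assumption $h\le v$ was used only in (6). Keep Steps 1 and 2. In Lemma 2, use the inequalities $z(H_R)>1/t$ and $z(V_R)>1-1/t$. The same proof applies, because the two thresholds sum to $1$ and both are less than $1$.

In the horizontal count, a block with $m_B\ge1$ now contains at most $tm_B-1$ members of $\mathcal F_H$. Hence $|U|+|\mathcal F_H|\le th$.

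In the vertical count, cut after a line of $A$ in every $(t+1)$-st interval. Each piece contains some number $s\le t$ of the other intervals. If $s\ge1$, the weight of the piece is an integer greater than $s(1-1/t)\ge s-1$, so it is at least $s$. Thus $v\ge N-\lfloor N/(t+1)\rfloor$, which gives $N\le(1+1/t)v$.

Output the smallest candidate that is a solution. ∎

For example, $t=3$ improves on $2h+\frac32v$ whenever $v>6h$. The worst-case ratio given by these bounds remains 7/4, attained at $h=v$.
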